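\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mi}{\underline}
\newcommand{\ma}{\overline}
\newcommand{\expr}{\leftrightharpoons}
\newcommand{\inv}{^{-1}}

\title[Products of subsets and the Bruhat order]
{Products of subsets and the Bruhat order for double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias, Ko, Libedinsky and Patimo described the Bruhat order on parabolic double
cosets by means of paths subordinate to an expression. We give a short proof of
their theorem. The endpoints of these paths fill out a product of parabolic
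subgroups, and by the classical subword property this product is a Bruhat
interval. Each condition in the theorem says that a double coset lies in this
one subset of the group.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Coxeter system $(W,S)$ with identity element $e$. The subword property of
the Bruhat order can be written as an equality of subsets of $W$: if
$s_1\cdots s_n$ is a reduced word for $w$, then the interval
$[e,w]=\{x\in W\mid x\le w\}$ is the product $\{e,s_1\}\cdots\{e,s_n\}$.

Williamson \cite{Wil} introduced reduced expressions for double cosets
$q\in W_I\backslash W/W_J$ of finite parabolic subgroups, and Elias and Ko
\cite{EK} developed the theory of general expressions. Here a word is replaced by
a list $[I_0,\ldots,I_d]$ of subsets of $S$. A subword is replaced by a
\emph{subordinate path}, a list of double cosets whose last entry is its
\emph{terminus}. The main theorem of Elias, Ko, Libedinsky and Patimo
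\cite[Theorem 2.16]{EKLP} identifies three ways to compare a double coset $p$ with
$q$. One may ask that $p$ be a terminus for an expression of $q$, that the maximal
elements satisfy $\ma p\le\ma q$, or that the minimal elements satisfy
$\mi p\le\mi q$. This result is used in their construction of singular light
leaves \cite{SLL}.

The proof in \cite{EKLP}, the only earlier one known to us, carries the Bruhat
order along the expression from one double quotient to the next. It starts from
two variants of the lifting property (Lemmas 2.5 and 2.6 there). These are combined
with length-additive factorizations inside double cosets to control the projections
between double quotients (Lemma 2.7). Concatenation of paths gives a recursion for
the termini (Lemmas 2.9, 2.11 and 2.14). An induction with separate upward and
downward steps finishes the argument (Theorem 2.15).

We work instead with subsets of $W$, and need none of these results. If
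$[I_0,\ldots,I_d]$ expresses $q$, the subword property gives
\begin{equation}\label{eq:key}
W_{I_0}W_{I_1}\cdots W_{I_d}\;=\;[e,\ma q]\;=\;W_I\,[e,\mi q]\,W_J .
\end{equation}
Now ask whether $p$ is contained in this set. On the left, the answer is yes exactly
when $p$ is a terminus, for a reason which involves no order at all. In the middle
the condition is $\ma p\le\ma q$, and on the right it is $\mi p\le\mi q$. This is our
proof of Theorem~\ref{thm:main}, which is \cite[Theorem 2.16]{EKLP} in full: $W$ is
arbitrary, and non-reduced expressions are included.

\begin{ex}
Let $S=\{s,t\}$ with $m_{st}=4$, and take $I=J=\{s\}$. For the expression
$[\{s\},\emptyset,\{t\},\emptyset,\{s\}]$, the set \eqref{eq:key} is
\[ \{e,s\}\{e,t\}\{e,s\}=\{e,s\}\sqcup\{t,st,ts,sts\}=[e,sts]. \]
The two double cosets displayed are the termini. The remaining double coset
$\{tst,stst\}$ is not a terminus.
\end{ex}

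The rule for multiplying Bruhat intervals (Lemma~\ref{lem:product}) is well known.
Mazorchuk and Steinberg prove it for symmetric groups
\cite[Proposition 1]{MS}, noting that several people had observed it; see also
\cite{Ken,BGL}. For finite $W$, the equivalence of $\mi p\le\mi q$ and
$\ma p\le\ma q$ is due to Hohlweg and Skandera \cite{HS}. Our contribution is to
notice that, once the termini are replaced by their union, the whole theorem is an
instance of this rule.

None of these results is assumed below. Like \cite{EKLP}, we need Williamson's
result that reduced expressions exist, solely so that the conditions on expressions
are not vacuous. It is quoted in \cite{EKLP}; for completeness we prove it in
\S\ref{ss:rex}. The proof of the theorem proper occupies
\S\ref{ss:products}--\ref{ss:main}.

\section{Bruhat order}

\subsection{Recollections}

Our terminology follows \cite{EK,EKLP}. For subsets $A,B\subset W$ we put
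$AB=\{ab\mid a\in A,\ b\in B\}$. The length function is $\ell$, and a dot, as in
$x.y$, marks a product in which lengths add. The subword property
\cite[Theorem 5.10]{Hum} states that
\begin{equation}\label{eq:subword}
[e,w]=\{e,s_1\}\cdots\{e,s_n\}\qquad\text{for any reduced word } w=s_1\cdots s_n .
\end{equation}

The \emph{Demazure product} $*$ is the associative product on $W$, with unit $e$,
for which $x*s$ is the longer of $x$ and $xs$, and $s*x$ is the longer of $x$ and
$sx$, whenever $s\in S$. Thus $w=s_1*\cdots*s_n$ for any reduced word for $w$.

A subset $I\subset S$ is \emph{finitary} if the subgroup $W_I$ it generates is
finite. In that case $W_I=[e,w_I]$, where $w_I$ is the longest element of $W_I$.
For finitary $I$ and $J$, an \emph{$(I,J)$-coset} is a set $q=W_IxW_J$, with the
pair $(I,J)$ remembered. It has a minimum $\mi q$ and a maximum $\ma q$ in the
Bruhat order (this classical fact is reproved in Remark~\ref{rem:extrema}).
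By definition, $p\le q$ means $\mi p\le\mi q$.

\begin{defn}
An \emph{expression} is a list $I_\bullet=[I_0,\ldots,I_d]$ of finitary subsets,
each obtained from the one before by adding or removing a single element. It
\emph{expresses} the $(I_0,I_d)$-coset $q$, written $I_\bullet\expr q$, if
\begin{equation}\label{eq:express}
\ma q=w_{I_0}*w_{I_1}*\cdots*w_{I_d}.
\end{equation}
Let $K_1,\ldots,K_m$ be the local maxima of the list under inclusion, endpoints
allowed, and let $L_i$ be the local minimum between $K_i$ and $K_{i+1}$. As in
\cite[\S 1.1]{EK}, the expression is \emph{reduced} if
\begin{equation}\label{eq:reduced}
\ma q=(w_{K_1}w_{L_1}\inv).(\cdots).(w_{K_{m-1}}w_{L_{m-1}}\inv).w_{K_m}.
\end{equation}
\end{defn}

\subsection{Products of intervals}\label{ss:products}

\begin{lem}\label{lem:product}
For all $x,y\in W$ we have $[e,x][e,y]=[e,x*y]$.
\end{lem}

\begin{proof}
By \eqref{eq:subword} applied to $y$, it suffices to treat $y=s\in S$. If $xs>x$,
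then $[e,x]\{e,s\}=[e,xs]$ by \eqref{eq:subword}. If $xs<x$, then
$[e,x]=[e,xs]\{e,s\}$ by the first case, and multiplying once more by the group
$\{e,s\}$ changes nothing.
\end{proof}

\begin{lem}\label{lem:coset}
If $q$ is an $(I,J)$-coset and $x\in q$, then $w_I*x*w_J=\ma q$.
\end{lem}

\begin{proof}
The element $z=w_I*x*w_J$ arises from $x$ by multiplying by elements of $I$ on the
left and of $J$ on the right, so $z\in q$. By Lemma~\ref{lem:product} we have
$q\subset W_I[e,x]W_J=[e,z]$.
\end{proof}

\subsection{Subordinate paths}

\begin{defn}[{\cite[Definition 2.17]{EK}}]
A \emph{path subordinate to} $I_\bullet=[I_0,\ldots,I_d]$ is a list
$[p_0,\ldots,p_d]$, with $p_k$ an $(I_0,I_k)$-coset, such that $p_0=W_{I_0}$ and
\[ p_k\subset p_{k+1}\ \text{ if } I_k\subset I_{k+1},\qquad
   p_k\supset p_{k+1}\ \text{ if } I_k\supset I_{k+1}. \]
Its \emph{terminus} is $p_d$. We call $p_d$ a terminus of $I_\bullet$ for short.
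\end{defn}

Of the partitions of $W$ into $(I_0,I_k)$-cosets and into $(I_0,I_{k+1})$-cosets,
one refines the other. So, as remarked in \cite[\S 2.3]{EKLP}, the displayed
condition just says that $p_k$ meets $p_{k+1}$.

\begin{lem}\label{lem:termini}
An $(I_0,I_d)$-coset is a terminus of $I_\bullet$ if and only if it is contained in
$W_{I_0}W_{I_1}\cdots W_{I_d}$.
\end{lem}

\begin{proof}
Let $U_k\subset W$ be the union of the termini of $[I_0,\ldots,I_k]$, so that
$U_0=W_{I_0}$. The termini of $[I_0,\ldots,I_{k+1}]$ are the $(I_0,I_{k+1})$-cosets
which meet $U_k$. Hence $U_{k+1}=W_{I_0}U_kW_{I_{k+1}}$, and so
$U_d=W_{I_0}\cdots W_{I_d}$. Since distinct $(I_0,I_d)$-cosets are disjoint, those
contained in $U_d$ are exactly the termini.
\end{proof}

This lemma is a set-theoretic counterpart of the expansion of a product of
generators of the Hecke algebroid as a sum over termini, for which see
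\cite[\S 3.4]{EKLP} and \cite{SLL}.

\subsection{Bruhat order and termini}\label{ss:main}

\begin{thm}[{\cite[Theorem 2.16]{EKLP}}]\label{thm:main}
For finitary $I,J\subset S$ and $(I,J)$-cosets $p$ and $q$, these four statements
are equivalent:
\begin{enumerate}
\item[(a)] $\ma p\le\ma q$;
\item[(b)] $\mi p\le\mi q$, that is, $p\le q$;
\item[(c)] $p$ is the terminus of a path subordinate to some reduced expression
for $q$;
\item[(d)] every expression for $q$, reduced or not, has a subordinate path with
terminus~$p$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $I_\bullet\expr q$ be any expression. By \eqref{eq:express} and
Lemma~\ref{lem:coset},
\[ w_{I_0}*\cdots*w_{I_d}=\ma q=w_I*\mi q*w_J . \]
Lemma~\ref{lem:product} turns this into \eqref{eq:key}:
\[ W_{I_0}\cdots W_{I_d}=[e,\ma q]=W_I[e,\mi q]W_J . \]
The coset $p$ lies in the first set if and only if it is a terminus of $I_\bullet$,
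by Lemma~\ref{lem:termini}. It lies in the second if and only if $\ma p\le\ma q$.
It lies in the third if and only if it meets $[e,\mi q]$, that is, if and only if
$\mi p\le\mi q$.

These three conditions are therefore equivalent for every expression of $q$. Since
$q$ has a reduced expression (\cite[Proposition 1.3.4]{Wil}, or
Proposition~\ref{prop:rex} below), the theorem follows.
\end{proof}

In particular, the termini of any expression for $q$ are the cosets $p\le q$, which
is \cite[Theorem 2.15]{EKLP}.

\begin{rem}\label{rem:extrema}
The statement of the theorem presupposes that $\ma q$ and $\mi q$ exist. This too
follows from Lemma~\ref{lem:product}. The proof of Lemma~\ref{lem:coset} produces
the maximum. For the minimum, let $u$ be a shortest element of $q$, and suppose that
$u\le x$ and $s\in J$. The lower interval $[e,xs]\{e,s\}$ contains $x$, hence
contains $u$. So $u\le xs$ or $us\le xs$, and as $u<us$ we get $u\le xs$ in both
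cases. Symmetrically, $u\le sx$ for $s\in I$. Starting from $x=u$, we find that $u$
is below every element of $q$.
\end{rem}

\subsection{Concatenation}

Concatenating expressions corresponds to the product of cosets given by
$\ma{p*q}=\ma p*\ma q$. Its compatibility with the Bruhat order can now be seen
without concatenating paths.

\begin{cor}[{\cite[Proposition 2.17]{EKLP}}]
If $q'\le q$ are $(I,J)$-cosets, then $p*q'*r\le p*q*r$ for every $(K,I)$-coset $p$
and every $(J,L)$-coset $r$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} we may compare cosets through their maxima. Multiply the
inclusion $[e,\ma{q'}]\subset[e,\ma q]$ by $[e,\ma p]$ on the left and by
$[e,\ma r]$ on the right, and apply Lemma~\ref{lem:product}.
\end{proof}

\subsection{Existence of reduced expressions}\label{ss:rex}

We close with Williamson's existence result, and claim no novelty for the argument:
the set $L$ below plays the role of the right redundancy of \cite{EK,EKLP}. Apart
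from Lemma~\ref{lem:coset}, we use only the exchange condition
\cite[Theorem 1.5.1]{BB} and the following textbook facts, together with their
mirror images \cite[Propositions 2.3.1 and 2.4.4]{BB}. For $K\subset S$, the
shortest element $v$ of $wW_K$ satisfies $vy=v.y$ for all $y\in W_K$. If $ws<w$ for
all $s\in K$, then $K$ is finitary and $w=v.w_K$.

\begin{prop}[{\cite[Proposition 1.3.4]{Wil}}]\label{prop:rex}
Every $(I,J)$-coset $q$ has a reduced expression.
\end{prop}

\begin{proof}
We induct on the length of $w=\ma q$. Let $K=\{s\in S\mid ws<w\}$, which contains
$J$, and write $w=v.w_K=w_I.u$ as above. If $u=e$ then $K=I$, and any list
descending from $I$ to $J$ is a reduced expression for $q$. So assume $u\ne e$, and
set
\[ L=K\cap v\inv Iv,\qquad w'=v.w_L . \]

First, $L\ne K$. Indeed, choose $s\in S$ with $us<u$; then $s\in K$. If $L=K$, both
$w$ and $ws$ lie in $vW_K\subset W_Iv$. Then $us\in W_Iu$, although $u$ is shortest
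in $W_Iu$.

Next, $tw'<w'$ for all $t\in I$. Indeed, as $tw<w=v.w_K$, the exchange condition
gives either $tv<v$, and the claim is clear, or $tv=vr$ with $r\in W_K$. In the
latter case $\ell(tv)=\ell(v)+\ell(r)$ forces $\ell(r)=1$. Thus $r\in L$, and
$tw'=v(rw_L)<w'$.

It follows that $w_I*w'*w_L=w'$, so by Lemma~\ref{lem:coset} the element $w'$ is the
maximum of an $(I,L)$-coset. As $\ell(w')<\ell(w)$, this coset has a reduced
expression. Abbreviate its factorization \eqref{eq:reduced} to $w'=a.w_{K_m}$,
where $K_m\supset L$. Extend the expression by ascending from $L$ to $K$ and then
descending to $J$. The result expresses $q$, because $w'*w_K=v*w_K=w$. It is reduced
because
\[ w=v.w_K=a.(w_{K_m}w_L\inv).w_K . \]
(If $K_m=L$, then $K_m$ is no longer a local maximum, and the middle factor is $e$.)
\end{proof}

\begin{thebibliography}{EKLP24}

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti,
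\emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BGL26]{BGL}
A.~Berenstein, J.~Greenstein and J.-R.~Li,
\emph{Hecke monoids, their homomorphisms and parabolicity},
arXiv:2605.09761.

\bibitem[EK21]{EK}
B.~Elias and H.~Ko,
\emph{A singular Coxeter presentation},
arXiv:2105.08563.

\bibitem[EKLP23]{EKLP}
B.~Elias, H.~Ko, N.~Libedinsky and L.~Patimo,
\emph{Subexpressions and the Bruhat order for double cosets},
arXiv:2307.15726.

\bibitem[EKLP24]{SLL}
B.~Elias, H.~Ko, N.~Libedinsky and L.~Patimo,
\emph{Singular light leaves},
arXiv:2401.03053.

\bibitem[HS05]{HS}
C.~Hohlweg and M.~Skandera,
\emph{A note on Bruhat order and double coset representatives},
arXiv:math/0511611.

\bibitem[Hum90]{Hum}
J.~E.~Humphreys,
\emph{Reflection groups and Coxeter groups},
Cambridge Studies in Advanced Mathematics 29, Cambridge University Press, 1990.

\bibitem[Ken14]{Ken}
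T.~Kenney,
\emph{Coxeter groups, Coxeter monoids and the Bruhat order},
J. Algebraic Combin. 39 (2014).

\bibitem[MS11]{MS}
V.~Mazorchuk and B.~Steinberg,
\emph{Double Catalan monoids},
arXiv:1105.5313.

\bibitem[Wil08]{Wil}
G.~Williamson,
\emph{Singular Soergel bimodules},
PhD thesis, Albert-Ludwigs-Universit\"at Freiburg, 2008.

\end{thebibliography}

\end{document}
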